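\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ML}{\mathcal{L}}
\newcommand{\FO}{\mathcal{L}_1}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\At}{\mathsf{At}}
\newcommand{\NAX}{\mathsf{NAX}}
\newcommand{\TTwo}{\mathsf{2}^{\mathsf{2}}}
\newcommand{\st}{\mathit{st}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\ext}[1]{[\![#1]\!]}
\newcommand{\lra}{\leftrightarrow}

\title{Neighbourhood Structures:\\ Characterisation and Interpolation without Saturation}
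\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hansen, Kupke and Pacuit proved that, over neighbourhood models, classical
modal logic is the fragment of two-sorted first-order logic that is invariant
under bisimilarity, or equivalently under precocongruences or behavioural
equivalence. Their proof constructs an $\omega$-saturated extension and applies
a theory of modal saturation to it. We prove the same theorem with a single
application of first-order compactness and no saturated model of any kind.
Following Lindstr\"om, we list the finite approximations to bisimilarity in
reverse order, so that a bisimulation arises as their union. The same
elementary lemmas give their second main result, Craig interpolation, without
ultrafilters or compactness.
\end{abstract}

\section{Introduction}

In neighbourhood semantics \cite{Chellas}, every state comes with an arbitrary
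family of sets of states, and $\Box\varphi$ says that the truth set of
$\varphi$ is in this family. The resulting logic, classical modal logic,
translates into a first-order language with one sort for states and one for
neighbourhoods. Hansen, Kupke and Pacuit \cite[Theorem~5.5]{HKP} determined
which first-order formulas are equivalent to such translations. As in Van
Benthem's theorem for Kripke models \cite{Benthem}, they are the formulas
invariant under bisimilarity. Two coarser notions of equivalence single out the
same formulas.

The difficulty is that modally equivalent states need not be bisimilar. In
\cite{HKP} it is overcome as follows. Two compactness arguments reduce the
problem to a pair of modally equivalent states, which are moved to an
$\omega$-saturated elementary extension of a disjoint union. This extension is
shown to be modally saturated. Both halves of that property are then used to
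define, by a modal formula, each neighbourhood that is closed under modal
equivalence. Finally, a description of congruences shows that the two states are
behaviourally equivalent.

Our proof never shows that modal equivalence implies anything. On a single
model, a reflexive relation $Z$ is a bisimulation as soon as it respects the
atoms and satisfies $Z\subseteq Z^\Box$, where $(\cdot)^\Box$ is a monotone,
first-order definable operation on relations. Given any sequence with
$Z_k\subseteq Z_{k+1}^\Box$ for all $k$, monotonicity alone shows that its union
satisfies this inclusion. By compactness, an invariant formula therefore cannot
separate states related by the first term of a sufficiently long \emph{finite}
sequence of this kind. Agreement up to modal depth $n,n-1,\dots,0$ is such a
sequence, so the formula is modal.

The device of obtaining a back-and-forth system as the union of a reversed
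sequence is Lindstr\"om's \cite{Lindstrom}, and related methods are known for
Kripke models \cite{BarwiseBenthem,Doets}. What we contribute is:
(1)~a proof along these lines of the full characterisation theorem for
neighbourhood models (Theorem~\ref{thm:char}); and
(2)~a proof of Craig interpolation \cite[Theorem~5.11]{HKP} by one explicit
construction (Theorem~\ref{thm:craig}).
The only result we use without proof is the compactness theorem for first-order
logic.

Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:equiv}
and~\ref{sec:depth} contain the lemmas on bisimulations and on formulas of
bounded depth. The two theorems are proved in Section~\ref{sec:main}, where
Lemma~\ref{lem:bound} is the central step. Section~\ref{sec:concl} discusses
earlier work.

\section{Preliminaries and notation}\label{sec:prelim}

The definitions in this section are those of \cite{HKP}.

\subsection{Functions and relations}

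The projections of a binary relation are written $\pi_1$ and $\pi_2$. If $Z$ is
a relation on $S$, a set $U\subseteq S$ is \emph{$Z$-coherent} when
$s\in U\Leftrightarrow t\in U$ for all $\tup{s,t}\in Z$. This is the same as
$\pi_1^{-1}[U]=\pi_2^{-1}[U]$.

\subsection{Classical modal logic and neighbourhood semantics}

The language $\ML$ is built from $\bot$ and the atoms
$\At=\{p_j\mid j\in\omega\}$ using $\neg$, $\wedge$ and $\Box$. The
\emph{depth} of a formula is the maximal nesting of $\Box$ in it. A
\emph{(neighbourhood) model} $\M=\tup{S,\nu,V}$ consists of a set $S$ and maps
$\nu\colon S\to\Pow(\Pow(S))$ and $V\colon\At\to\Pow(S)$. Atoms and Boolean
connectives are interpreted as usual, and
\[
 \M,s\models\Box\varphi \quad\text{iff}\quad \ext{\varphi}^\M\in\nu(s),
 \qquad\text{where } \ext{\varphi}^\M=\{t\in S\mid \M,t\models\varphi\}.
\]
A \emph{pointed model} is a model together with one of its states. We write
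$\models\varphi$ if $\varphi$ holds in every pointed model.

A \emph{bounded morphism} $f\colon\M\to\M'$ is a map $f\colon S\to S'$ such that
$s$ and $f(s)$ always satisfy the same atoms, and
\[
 f^{-1}[U]\in\nu(s)\quad\text{iff}\quad U\in\nu'(f(s))
 \qquad (s\in S,\ U\subseteq S').
\]
Induction on $\varphi$ gives $\ext{\varphi}^\M=f^{-1}[\ext{\varphi}^{\M'}]$; the
step for $\Box$ is the displayed condition. So bounded morphisms preserve and
reflect the truth of modal formulas.

The \emph{disjoint union} $\M_1+\M_2$ has carrier $S_1+S_2$. A state $s\in S_i$
keeps its atoms, and has $X$ as a neighbourhood iff $X\cap S_i\in\nu_i(s)$.
Both inclusion maps are bounded morphisms by definition.

\section{Equivalence notions}\label{sec:equiv}

\subsection{Three notions of equivalence}

Models are the coalgebras of the functor $\TTwo(-)\times\Pow(\At)$, where
$\mathsf{2}$ is the contravariant powerset functor. In concrete terms, the three
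coalgebraic notions considered in \cite{HKP} are the following.

\begin{defi}
Let $\M_1,\M_2$ be models and $R\subseteq S_1\times S_2$.
\begin{enumerate}
\item $R$ is a \emph{($\TTwo$-)bisimulation} if it is the carrier of a model for
which $\pi_1$ and $\pi_2$ are bounded morphisms. States related by a
bisimulation are \emph{bisimilar}.
\item Let $P$ be the quotient of $S_1+S_2$ by the equivalence relation that $R$
generates, with canonical maps $q_i\colon S_i\to P$. Then $R$ is a
\emph{precocongruence} if $P$ is the carrier of a model for which $q_1$ and
$q_2$ are bounded morphisms.
\item States $s_1\in S_1$ and $s_2\in S_2$ are \emph{behaviourally equivalent}
if $f_1(s_1)=f_2(s_2)$ for some bounded morphisms $f_i$ from $\M_i$ to a common
model.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:easy}
The graph of a bounded morphism is a bisimulation. A bisimulation is a
precocongruence. States related by a precocongruence are behaviourally
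equivalent.
\end{lem}

\begin{proof}
For the graph of $f\colon\M_1\to\M_2$, copy the structure of $\M_1$ along the
bijection $\pi_1$, and note that $\pi_2=f\circ\pi_1$.

Let $R$ be a bisimulation with neighbourhood function $\rho$, and put
$g=q_1\circ\pi_1=q_2\circ\pi_2$. For $s\in S_i$, give $q_i(s)$ the atoms of $s$
and the neighbourhoods $\{Y\subseteq P\mid q_i^{-1}[Y]\in\nu_i(s)\}$. This is
well defined: if $\tup{s_1,s_2}\in R$, then $s_1$ and $s_2$ have the same atoms,
and both families equal $\{Y\mid g^{-1}[Y]\in\rho(s_1,s_2)\}$. By construction
$q_1$ and $q_2$ are bounded morphisms.

For the last claim take $f_i=q_i$.
\end{proof}

\subsection{Bisimulations on a single model}

\begin{defi}
For a model $\tup{S,\nu,V}$ and a relation $Z$ on $S$, let
\[
 Z^\Box=\{\tup{s,t}\in S\times S\mid \nu(s)\text{ and }\nu(t)
   \text{ contain the same $Z$-coherent sets}\}.
\]
\end{defi}

The relation $Z^\Box$ is reflexive. A larger relation has fewer coherent sets, so
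\begin{equation}\label{eq:mono}
 Z\subseteq Y\quad\text{implies}\quad Z^\Box\subseteq Y^\Box .
\end{equation}
The family of sets in the next lemma is the one used in \cite[Section~3.2]{HKP}.

\begin{lem}\label{lem:glue}
Let $Z$ be reflexive, with projections $\pi_1,\pi_2\colon Z\to S$. For
$\tup{s_1,s_2}\in Z^\Box$ put
\[
 \zeta_Z(s_1,s_2)=\{\pi_1^{-1}[U]\mid U\in\nu(s_1)\}\cup
                  \{\pi_2^{-1}[U]\mid U\in\nu(s_2)\}.
\]
Then for $i=1,2$ and all $U\subseteq S$ we have
$\pi_i^{-1}[U]\in\zeta_Z(s_1,s_2)$ iff $U\in\nu(s_i)$.
\end{lem}

\begin{proof}
Only the implication from left to right needs an argument. Suppose
$\pi_i^{-1}[U]=\pi_j^{-1}[U']$ with $U'\in\nu(s_j)$. Testing this equation on
the pairs $\tup{s,s}$ gives $U=U'$. If $i=j$ we are done. If $i\neq j$, the
equation says that $U$ is $Z$-coherent, so $U\in\nu(s_j)$ implies
$U\in\nu(s_i)$.
\end{proof}

\begin{cor}\label{cor:bis}
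If $Z$ is reflexive, $Z\subseteq Z^\Box$, and $Z$-related states satisfy the
same atoms, then $Z$ is a bisimulation.
\end{cor}

\begin{proof}
Give $\tup{s_1,s_2}\in Z$ the neighbourhoods $\zeta_Z(s_1,s_2)$ and the atoms of
$s_1$.
\end{proof}

\section{Formulas of bounded depth}\label{sec:depth}

For a finite set $Q\subseteq\At$, let $\ML_k(Q)$ consist of the formulas of
depth at most $k$ with atoms in $Q$. Two pointed models are related by
$\equiv_k^Q$ if they satisfy the same formulas of $\ML_k(Q)$. We use the same
symbol for the induced relation on the states of one model. The first part of
the following lemma is the standard construction of characteristic formulas.

\begin{lem}\label{lem:depth}
Let $Q\subseteq\At$ be finite and $k\in\omega$.
\begin{enumerate}
\item For every class $K$ of pointed models there is a $\chi\in\ML_k(Q)$ that
holds in exactly those pointed models that are $\equiv_k^Q$-related to a member
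of $K$.
\item On every model, ${\equiv_{k+1}^Q}\subseteq({\equiv_k^Q})^\Box$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A formula of $\ML_k(Q)$ is a Boolean combination of atoms from $Q$ and, if
$k>0$, of formulas $\Box\psi$ with $\psi\in\ML_{k-1}(Q)$. By induction,
$\ML_k(Q)$ is therefore finite up to logical equivalence. Fix a finite set of
representatives. The $\equiv_k^Q$-class of a pointed model is defined by the
conjunction of the representatives true in it, since $\ML_k(Q)$ is closed under
negation. Let $\chi$ be the disjunction of the finitely many conjunctions that
arise from members of $K$.

(2) Applied to the states in an $\equiv_k^Q$-coherent set $U$ of $\M$, part (1)
gives $\chi\in\ML_k(Q)$ with $U=\ext{\chi}^\M$. Thus $U\in\nu(s)$ iff $s$
satisfies $\Box\chi$, and $\Box\chi\in\ML_{k+1}(Q)$.
\end{proof}

\section{Model-theoretic results}\label{sec:main}

\subsection{The first-order language}

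The language $\FO$ of \cite{HKP} is two-sorted first-order logic with equality.
Its variables are $x,y,\dots$ for states and $u,v,\dots$ for neighbourhoods, and
its other atomic formulas are $\sP_jx$, $x\sN u$ and $u\sE x$. A model
$\M=\tup{S,\nu,V}$ determines an $\FO$-structure $\M^\circ$ with domains $S$ and
$\bigcup_{s\in S}\nu(s)$, in which
\[
 \sP_js \text{ iff } s\in V(p_j),\qquad
 s\sN U\text{ iff } U\in\nu(s),\qquad
 U\sE s\text{ iff } s\in U.
\]
Domains may be empty. This does not affect compactness, as one sees by replacing
the sorts with unary predicates.

The \emph{standard translation} $\st_x$ sends $p_j$ to $\sP_jx$ and $\bot$ to
$x\neq x$, commutes with $\neg$ and $\wedge$, and satisfies
\[
 \st_x(\Box\varphi)=\exists u\,\bigl(x\sN u\wedge
   \forall y\,(u\sE y\lra\st_y(\varphi))\bigr).
\]
This transcribes the semantics, so $\M,s\models\varphi$ iff
$\M^\circ\models\st_x(\varphi)[s]$.

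Let $\mathbf{N}$ be the class of structures isomorphic to some $\M^\circ$. As
observed in \cite{HKP}, it is axiomatised by the set $\NAX$ of the two sentences
\[
 \forall u\,\exists x\; x\sN u,\qquad\qquad
 \forall u\,\forall v\,\bigl(\forall x\,(u\sE x\lra v\sE x)\to u=v\bigr).
\]
Indeed, both hold in $\M^\circ$. Conversely, the second sentence allows us to
identify each $u$ with $\{s\mid u\sE s\}$. If we then put
$\nu(s)=\{u\mid s\sN u\}$, the first says that the neighbourhood domain is
$\bigcup_s\nu(s)$.

\subsection{Characterisation theorem}

An $\FO$-formula $\alpha(x)$ \emph{holds at} a state $s$ of $\M$ if
$\M^\circ\models\alpha[s]$. It is \emph{invariant} under a relation between
pointed models if it has the same truth value at any two related states.

\begin{thm}[Hansen, Kupke and Pacuit]\label{thm:char}
For an $\FO$-formula $\alpha(x)$, these four conditions are equivalent:
\begin{enumerate}
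\item there is a $\chi\in\ML$ such that $\alpha(x)$ and $\st_x(\chi)$ are
equivalent over $\mathbf{N}$;
\item $\alpha$ is invariant under behavioural equivalence;
\item $\alpha$ is invariant under precocongruences;
\item $\alpha$ is invariant under $\TTwo$-bisimilarity.
\end{enumerate}
\end{thm}

The work lies in showing that (4) forces $\alpha$ to depend on only finitely
many atoms and a finite modal depth. We prove this first inside a single model.

\begin{lem}\label{lem:bound}
If $\alpha(x)$ is invariant under bisimilarity, there are $n\in\omega$ and a
finite $Q\subseteq\At$ such that, in every model, $\alpha$ has the same truth
value at any two states $s\equiv_n^Qt$.
\end{lem}

\begin{proof}
Add to $\FO$ binary predicates $\sZ_0,\sZ_1,\dots$ on states. Let $\Gamma$
consist of $\NAX$ and, for all $j,k\in\omega$, the universal closures of
\begin{align}
 x\sZ_ky&\to(\sP_jx\lra\sP_jy), \tag{$A_{j,k}$}\\
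 x\sZ_ky\wedge\forall x'\forall y'\bigl(x'\sZ_{k+1}y'\to(u\sE x'\lra u\sE y')\bigr)
   &\to(x\sN u\lra y\sN u). \tag{$B_k$}
\end{align}
When $\M^\circ$ is expanded with relations $Z_k$, axiom $B_k$ says exactly that
$Z_k\subseteq Z_{k+1}^\Box$. Here it does no harm that $u$ ranges only over
neighbourhoods, since any other set belongs to neither $\nu(x)$ nor $\nu(y)$.

We claim that $\Gamma$ entails the sentence
\[
 \gamma\;=\;\forall x\,\forall y\,\bigl(x\sZ_0y\to(\alpha(x)\lra\alpha(y))\bigr).
\]
Up to isomorphism, a model of $\Gamma$ is some $\M^\circ$ with relations $Z_k$.
Let $Z$ be the union of the identity relation and all the $Z_k$. Then $Z$-related
states satisfy the same atoms. Also $Z\subseteq Z^\Box$, because $Z^\Box$ is
reflexive and $Z_k\subseteq Z_{k+1}^\Box\subseteq Z^\Box$ by \eqref{eq:mono}.
By Corollary~\ref{cor:bis}, $Z$ is a bisimulation. It contains $Z_0$, so $\gamma$
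holds.

By compactness, there is an $n$ such that $\gamma$ follows from $\NAX$ and the
axioms $A_{j,k}$, $B_k$ with $j,k<n$. Put $Q=\{p_j\mid j<n\}$. Given any model
$\M$, interpret $\sZ_k$ in $\M^\circ$ as $\equiv_{n-k}^Q$ for $k\le n$, and
arbitrarily for $k>n$. For $j,k<n$, axiom $A_{j,k}$ holds since $p_j\in Q$, and
$B_k$ holds by Lemma~\ref{lem:depth}(2). Hence $\gamma$ holds with $\equiv_n^Q$
for $\sZ_0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Bounded morphisms preserve and reflect modal truth, which gives
(1)$\Rightarrow$(2). Lemma~\ref{lem:easy} gives
(2)$\Rightarrow$(3)$\Rightarrow$(4).

Assume (4), and take $n$ and $Q$ from Lemma~\ref{lem:bound}. Let
$\chi\in\ML_n(Q)$ be the formula that Lemma~\ref{lem:depth}(1) assigns to the
class of pointed models at which $\alpha$ holds. Then $\chi$ holds wherever
$\alpha$ does. Conversely, if $\M_2,s_2\models\chi$, then $\alpha$ holds at some
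$\M_1,s_1\equiv_n^Q\M_2,s_2$. The inclusions into $\M_1+\M_2$ change neither the
truth of modal formulas nor, by Lemma~\ref{lem:easy} and (4), the truth of
$\alpha$. So Lemma~\ref{lem:bound}, applied to $\M_1+\M_2$, shows that $\alpha$
holds at $\M_2,s_2$.
\end{proof}

\begin{rem}
The order of the indices is what makes saturation unnecessary. Modal equivalence
is the \emph{intersection} of the relations $\equiv_k^Q$. A set that is coherent
for an intersection need not be coherent for any of its terms, and modal
saturation is the hypothesis that closes this gap in \cite{HKP}. A set that is
coherent for a \emph{union} is automatically coherent for all of its terms.
\end{rem}

\subsection{Interpolation}

The proof of interpolation in \cite{HKP} builds a model on a bisimulation of an
ultrafilter extension. Lemma~\ref{lem:glue} does not require $Z\subseteq Z^\Box$,
so we can apply it directly to the relations $\equiv_k^Q$, one depth at a time.

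\begin{thm}[Craig interpolation]\label{thm:craig}
Let $\varphi_1,\varphi_2\in\ML$ have depth at most $n$, and let $Q$ be the set of
atoms that occur in both. If $\models\varphi_1\to\varphi_2$, then some
$\chi\in\ML_n(Q)$ satisfies $\models\varphi_1\to\chi$ and
$\models\chi\to\varphi_2$.
\end{thm}

\begin{proof}
Let $\chi\in\ML_n(Q)$ be the formula that Lemma~\ref{lem:depth}(1) assigns to the
class of pointed models of $\varphi_1$. Then $\models\varphi_1\to\chi$. Suppose
that $\chi$ holds at a state $s_2$, so that $\varphi_1$ holds at some
$s_1\equiv_n^Qs_2$. After taking a disjoint union, both states lie in one model
$\M=\tup{S,\nu,V}$. We must show that $\M,s_2\models\varphi_2$.

Write $\At_i$ for the set of atoms of $\varphi_i$, and $Z_k$ for the relation
$\equiv_k^Q$ on $S$. Define a model $\W$ whose states are the triples
$\tup{t_1,t_2,k}$ with $k\le n$ and $\tup{t_1,t_2}\in Z_k$.
\begin{itemize}
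\item An atom $p\in\At_i$ is true at $\tup{t_1,t_2,k}$ iff $t_i\in V(p)$. This is
consistent, as $t_1$ and $t_2$ agree on $Q=\At_1\cap\At_2$. All other atoms are
false.
\item A state $\tup{t_1,t_2,0}$ has no neighbourhoods. A set $X$ is a
neighbourhood of $\tup{t_1,t_2,k+1}$ iff its $k$-th layer
$X_k=\{\tup{r_1,r_2}\mid\tup{r_1,r_2,k}\in X\}$ belongs to
$\zeta_{Z_k}(t_1,t_2)$. Note that $\tup{t_1,t_2}\in Z_k^\Box$ by
Lemma~\ref{lem:depth}(2).
\end{itemize}
For $i=1,2$, all states $\tup{t_1,t_2,k}$ of $\W$ and all
$\varphi\in\ML_k(\At_i)$, we have
\begin{equation}\label{eq:truth}
 \W,\tup{t_1,t_2,k}\models\varphi\quad\text{iff}\quad\M,t_i\models\varphi .
\end{equation}
This is an induction on $\varphi$ in which only the modal step is not immediate.
If $\Box\psi\in\ML_{k+1}(\At_i)$, the induction hypothesis says that
$(\ext{\psi}^\W)_k$ is the preimage of $\ext{\psi}^\M$ under
$\pi_i\colon Z_k\to S$. By Lemma~\ref{lem:glue}, this set lies in
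$\zeta_{Z_k}(t_1,t_2)$ iff $\ext{\psi}^\M\in\nu(t_i)$, which is the claim for
$\Box\psi$.

By \eqref{eq:truth}, $\varphi_1$ holds at $\tup{s_1,s_2,n}$. Hence so does
$\varphi_2$, and \eqref{eq:truth} gives $\M,s_2\models\varphi_2$.
\end{proof}

\section{Conclusion and related work}\label{sec:concl}

Both main results of \cite{HKP} follow from Lemmas~\ref{lem:glue}
and~\ref{lem:depth}, together with one use of compactness for the
characterisation theorem. We have dispensed with $\omega$-saturated extensions,
modal saturation, ultrafilter extensions and the theory of congruences. The one
fact we use in addition is that $\ML_k(Q)$ is finite up to equivalence. The
two-sorted language and its axioms, the notion of coherence, the passage to a
disjoint union, and the idea of proving interpolation with a model of pairs all
come from \cite{HKP}. So does Corollary~\ref{cor:bis}, which is a special case
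of the description of bisimulations given there.

The method of Lemma~\ref{lem:bound} is classical. Besides Lindstr\"om's theorem
\cite{Lindstrom}, the closest precedents known to us are the proofs of
interpolation and preservation theorems, including modal ones, by Barwise and Van
Benthem \cite{BarwiseBenthem} and by Doets \cite{Doets}. The lemma can also be
read as a boundedness statement for an inductive definition, in the spirit of
Barwise and Moschovakis \cite{BarwiseMoschovakis}. To use the method for
neighbourhood models, it is important to work with reflexive relations on one
model. Between two models, the conditions defining a bisimulation quantify over
arbitrary sets of states, and even modally equivalent states of finite models may
fail to be bisimilar \cite[Section~3.2]{HKP}. For reflexive relations the
conditions mention only neighbourhoods, and so they can be written in first-order
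logic.

Over Kripke models, Otto \cite{Otto} has given a proof by games that avoids
compactness and also yields Rosen's theorem for finite models. Coalgebraic
theorems of this type were obtained by Schr\"oder and Pattinson \cite{SP} and by
Schr\"oder, Pattinson and Litak \cite{SPL}. They concern other first-order
languages: the first has three sorts and a Henkin-style semantics, and the
second, over neighbourhood frames, is a fragment of $\FO$ (see \cite{LPSS}). Like
the proof in \cite{HKP}, ours does not address invariance over finite models, and
it gives no explicit bound on $n$ in terms of the quantifier rank of $\alpha$.

The layered model in Theorem~\ref{thm:craig} follows the approach of Visser
\cite{Visser} for Kripke semantics. Stronger forms of interpolation for classical
modal logic have been proved by proof-theoretic means by Akbar Tabatabai, Iemhoff
and Jalali \cite{AIJ}.

\begin{thebibliography}{99}

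\bibitem{AIJ}
A.~Akbar Tabatabai, R.~Iemhoff, and R.~Jalali.
Uniform Lyndon interpolation for basic non-normal modal and conditional logics.
arXiv:2208.05202, 2022.

\bibitem{BarwiseBenthem}
J.~Barwise and J.~van Benthem.
Interpolation, preservation, and pebble games.
\emph{Journal of Symbolic Logic}, 64(2):881--903, 1999.

\bibitem{BarwiseMoschovakis}
J.~Barwise and Y.N.~Moschovakis.
Global inductive definability.
\emph{Journal of Symbolic Logic}, 43(3):521--534, 1978.

\bibitem{Benthem}
J.~van Benthem.
\emph{Modal Correspondence Theory}.
PhD thesis, University of Amsterdam, 1976.

\bibitem{Chellas}
B.F.~Chellas.
\emph{Modal Logic: An Introduction}.
Cambridge University Press, 1980.

\bibitem{Doets}
K.~Doets.
Uniform short proofs for classical theorems.
\emph{Notre Dame Journal of Formal Logic}, 42(2), 2001.

\bibitem{HKP}
H.H.~Hansen, C.~Kupke, and E.~Pacuit.
Neighbourhood structures: bisimilarity and basic model theory.
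\emph{Logical Methods in Computer Science}, 5(2:2):1--38, 2009.
arXiv:0901.4430.

\bibitem{Lindstrom}
P.~Lindstr\"om.
On extensions of elementary logic.
\emph{Theoria}, 35:1--11, 1969.

\bibitem{LPSS}
T.~Litak, D.~Pattinson, K.~Sano, and L.~Schr\"oder.
Model theory and proof theory of coalgebraic predicate logic.
\emph{Logical Methods in Computer Science}, 14(1:22), 2018.

\bibitem{Otto}
M.~Otto.
Elementary proof of the van Benthem--Rosen characterisation theorem.
Preprint 2342, Fachbereich Mathematik, TU Darmstadt, 2004.

\bibitem{SP}
L.~Schr\"oder and D.~Pattinson.
Coalgebraic correspondence theory.
In \emph{FoSSaCS 2010}, volume 6014 of \emph{Lecture Notes in Computer Science}.
Springer, 2010.

\bibitem{SPL}
L.~Schr\"oder, D.~Pattinson, and T.~Litak.
A Van Benthem/Rosen theorem for coalgebraic predicate logic.
\emph{Journal of Logic and Computation}, 27(3):749--773, 2017.

\bibitem{Visser}
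A.~Visser.
Uniform interpolation and layered bisimulation.
In \emph{G\"odel '96}, volume 6 of \emph{Lecture Notes in Logic}, pages 139--164.
Springer, 1996.

\end{thebibliography}

\end{document}
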